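\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Real}{{\mathbb{R}}}
\newcommand{\Rat}{{\mathbb{Q}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\Add}{{\mathcal{P}}}
\newcommand{\Gr}{{\mathcal{G}}}
\newcommand{\IC}{{\mathcal{I}}}
\newcommand{\Hair}{{\mathcal{H}}}
\newcommand{\nn}{{\mathfrak{n}}}
\newcommand{\Map}{{\mathrm{Map}}}
\newcommand{\Td}{{\mathrm{Td}}}
\newcommand{\hkr}{{\mathrm{hkr}}}

\begin{document}

\title{Finite type cocycles on knot spaces in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the map from $\K$, the space of long knots in $\Real^3$, to its
Goodwillie--Weiss tower in positive degrees. Turning a knot once about its long axis
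gives a loop in $\K$, Gramain's loop. We prove that at every stage of the tower this
rotation embeds $\pi_0\otimes\Rat$ in $\pi_1\otimes\Rat$. So Gramain's loop of a knot
has infinite order in the $n$-th stage exactly when some rational Vassiliev invariant of
order less than $n$ distinguishes the knot from the unknot. It follows that every
rational Vassiliev invariant vanishing on the unknot is the period of a finite type
$1$-cocycle on Gramain's loop, and that the algebra of polynomial differential forms in
the additive Vassiliev invariants embeds in $H^*(\K;\Rat)$. Moreover, if finite type
classes detect $H_1(\K;\Rat)$, then Vassiliev invariants distinguish all knots.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a line in $\Real^3$, the long axis. Write $\K$ for the space of smooth embeddings
$\Real\to\Real^3$ that parametrize this line in the standard way outside $[-1,1]$, and
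$\K_f$ for the component of a knot $f$. Hatcher \cite{Hatcher} and Budney \cite{Budney}
determined the homotopy type of every $\K_f$. The embedding calculus of Goodwillie and
Weiss offers a second description, through a tower of spaces $AM_n$ built from
configuration spaces and maps $ev_n:\K\to AM_n$. How the two descriptions are related
is left open in \cite{Budney}. That paper asks for the maps $\pi_1\K_f\to\pi_1AM_n$,
and in particular whether the tower sees Gramain's element. The next two paragraphs fix
the notation needed to answer the last question.

The group $SO_2$ of rotations about the long axis acts on $\K$ and on $AM_n$, and
$ev_n$ is equivariant. The orbit of $f$ is \emph{Gramain's loop}, and $g_*(f)\in H_1\K_f$
denotes its class. The space $AM_n$ is a group-like $H$-space, so the fundamental groups
of all its components are identified by translation. Taking orbits defines a map
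$$G:\pi_0AM_n\longrightarrow\pi_1AM_n ,$$
which turns out to be a homomorphism. It sends the class of $f$ to the image of
Gramain's loop.

A class in $H^*(\K;\Rat)$ will be said to have \emph{finite type} if it is pulled back
from some $AM_n$. Let $\Add_m$ be the space of rational Vassiliev invariants of order at
most $m$ that are additive under connect-sum, and put $\Add=\bigcup_m\Add_m$. The
rational Vassiliev invariants form the polynomial algebra $S(\Add)$, and those of order
at most $m$ are polynomials in $\Add_m$ \cite{BarNatan}.

\begin{thm}{\bf (Proved as Theorem \ref{mainthm})}\label{preview1}
For every $n$, the homomorphism
$$G\otimes\Rat:\pi_0AM_n\otimes\Rat\to\pi_1AM_n\otimes\Rat$$
is injective. Gramain's loop of $f$ has infinite order in $\pi_1AM_n$ if and only if a
rational Vassiliev invariant of order less than $n$ distinguishes $f$ from the unknot.
\end{thm}

\begin{thm}{\bf (Proved as Theorem \ref{derham})}\label{preview2}
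There is a linear map $\Add\to H^1(\K;\Rat)$, $v\mapsto\theta_v$, with values in the
finite type classes, such that $\langle\theta_v,g_*(f)\rangle=v(f)$ for every knot $f$.
The induced algebra map
$$S(\Add)\otimes\Lambda(\Add)\longrightarrow H^*(\K;\Rat)$$
is injective. Every rational Vassiliev invariant that vanishes on the unknot is the
period on Gramain's loop of a finite type class.
\end{thm}

In particular the finite type classes span an infinite-dimensional subspace of
$H^k(\K;\Rat)$ for every $k$. These theorems should be compared with the following
earlier results.

\begin{enumerate}
\item \cite{Gramain,Budney} If $f$ is knotted, $g_*(f)$ has infinite order in $H_1\K_f$.
\item \cite{BCKS,Kosanovic} In degree zero, $\pi_0AM_n\otimes\Rat$ is dual to $\Add_{n-1}$.
\item \cite{Turchin,Sakai,Mortier1} The Teiblum--Turchin $1$-cocycle of order three, in
its various combinatorial and integral forms, has the Casson invariant $v_2$ as its
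period on Gramain's loop. Periods of such cocycles on other loops are computed in
\cite{KanouSakai,Zhang}.
\item \cite{Mortier3} There are further non-trivial Vassiliev $1$-cocycles: one of order
four and three of order five.
\end{enumerate}

Theorem \ref{preview2} extends the pattern of (3) from $v_2$ to all invariants. The
paper does not determine the whole map $H_*\K\to H_*AM_n$, and it leaves open whether
finite type classes detect all the rational homology of $\K$. Corollary \ref{equiv}
shows that a positive answer, even in degree one alone, would imply Vassiliev's
conjecture that his invariants distinguish all knots.

Section \ref{tower} shows that on a layer of the tower the rotation is a Whitehead
product with one explicit class. Section \ref{graphs} translates this product into the
Gerstenhaber bracket with a single chord, in a complex of graphs. Section \ref{inject}
proves that this bracket is injective on uni-trivalent graphs. Counting vertices
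suffices for graphs with at least two loops. The one-loop graphs are harder. They are
treated by letting the graphs act on a family of Lie algebras whose bracket is scaled
by a coordinate, where the Duflo correction supplies a term that cannot cancel. Section
\ref{cocycles} deduces the theorems and gives examples, and Section \ref{questions}
lists some open problems.

The study of the positive-degree cohomology of $\K$ began with Vassiliev's spectral
sequence \cite{Vassiliev}. Sinha \cite{Sinha} built its counterpart in the embedding
calculus, and Moriya \cite{Moriya} proved that the two have isomorphic $E_\infty$-pages
over a field. This is the reason for the name `finite type' above; no comparison with
Vassiliev's own cocycles is used here. Hairy graph complexes \cite{AT} supply many
classes in these spectral sequences. In dimension $3$ the tower does not converge, so
the difficulty is to show that such classes are non-zero on actual families of knots.
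Mortier \cite{Mortier2} approached this through a Kontsevich integral for loops, and
evaluated it on Gramain's loop.

Several ingredients of the proof come from elsewhere. Sakai \cite{SakaiPoisson} used
the bracket of a chord with the order two diagram to produce a homology class of knot
spaces in higher odd dimensions. The operation of removing a hair in Lemma
\ref{removal} is a form of a splitting of the hairy graph complex due to Turchin and
Willwacher \cite{TW}. The relevance of deformation quantization to the Gerstenhaber
bracket for knot spaces was shown by Willwacher \cite{Willwacher}.

\section{The rotation action on the tower}\label{tower}

This section recalls the tower and computes the $SO_2$-action on its layers.

A configuration $x_1,\dots,x_k$ in $\Real^3$ has direction vectors
$(x_j-x_i)/|x_j-x_i|$ for $i<j$. Let $X^k$ be the closure of the set of such tuples in a
product of $2$-spheres. It has the homotopy type of the configuration space. Put
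$Y^k=X^k\times(S^2)^k$, so that each point also carries a unit vector. Then $Y^\bullet$
is a cosimplicial space \cite{Sinha}. Codegeneracies forget a point, inner cofaces
double a point in the direction of its vector, and the outer cofaces add a point at an
end of the long axis. We regard $X^\bullet$ as the cosimplicial subspace where all the
vectors point along the axis. The base point is the configuration lying in order on
the axis. It is fixed by $SO_2$.

The space $AM_n$ is the $n$-th partial homotopy totalization of $Y^\bullet$, and $ev_n$
samples a knot and its unit tangent at $n$ points. Let $F_n$ be the fibre of
$AM_n\to AM_{n-1}$ over the base point. Let
$\nn_k^m\subset\pi_{m+1}X^k\otimes\Rat$ be the common kernel of the codegeneracies,
and let $\partial=\sum_i(-1)^id^i:\nn^m_k\to\nn^m_{k+1}$. For $k\geq2$ each unit vector
survives some codegeneracy, so $\nn_k^m$ is also the corresponding kernel for $Y^k$.

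\begin{thm}\label{known}\
\begin{enumerate}
\item \cite{BCKS} $AM_n$ is a homotopy-associative $H$-space and $ev_n$ is an $H$-map
for connect-sum. The sequence $\pi_0F_n\to\pi_0AM_n\to\pi_0AM_{n-1}$ is an exact
sequence of finitely generated abelian groups.
\item \cite{BCKS,Kosanovic} The map $\pi_0ev_n$ is onto, and it identifies
$\mathrm{Hom}(\pi_0AM_n,\Rat)$ with $\Add_{n-1}$.
\item \cite{Sinha,BH} For $k\geq2$ one has $\pi_jF_k\otimes\Rat=\nn_k^{k+j-1}$. The
rational homotopy spectral sequence of the tower has first differential $\partial$, and
it collapses at $E^2$. (For this form of the collapse see also the introduction of
\cite{Kosanovic}.)
\end{enumerate}
\end{thm}

Gramain's loop of $f\#g$ is the pointwise connect-sum of the loops of $f$ and $g$. Parts
(1) and (2) therefore show that $G$ is a homomorphism.

Suppose $Z$ is an $SO_2$-space with a fixed base point $z$. For $q\geq2$ and
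$a\in\Omega^qZ$, the orbit of $a$ is a loop in $\Omega^qZ$. Multiplying it by $a^{-1}$
gives a class $Da\in\pi_{q+1}Z$. The following is a standard property of bundles with a
section.

\begin{lem}\label{whitehead}
Suppose the action extends to $SO_3$, and let $T\in\pi_2Z$ be the class of the orbit
map $SO_3/SO_2\to Z$ of $z$. Then the Whitehead product $[T,a]$ equals $\pm2Da$.
\begin{proof}
The bundle $E=SO_3\times_{SO_2}Z$ over $S^2$ is obtained by gluing $D^2\times Z$ to a
fibre $Z$ along $(A,w)\mapsto A^{\pm2}w$, where $A\in\partial D^2=SO_2$. The disc
$D^2\times\{z\}$ gives a section $\varsigma\in\pi_2E$. Consider the map
$D^2\times D^q\to E$ given by $(u,v)\mapsto(u,a(v))$. Its boundary is null-homotopic. It
equals $\varsigma$ on $D^2\times\partial D^q$, and $A^{\pm2}a(v)$ on
$\partial D^2\times D^q$. Replacing $A^{\pm2}a(v)$ by $a(v)$ gives the map that defines
$[\varsigma,a]$. The replacement takes place on one $(q+1)$-cell, and the difference
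class is $\pm2Da$. So $[\varsigma,a]=\pm2Da$ in $\pi_{q+1}E$. Now apply the map
$E\to Z$, $[A,w]\mapsto Aw$, which is the identity on the fibre and takes $\varsigma$
to $T$.
\end{proof}
\end{lem}

Let $t_{ij}$, $i<j$, be the basis of $\pi_2X^k$ dual to the direction maps
$X^k\to S^2$. Every direction map has degree one on the $SO_3$-orbit of the base point.
So for $Z=X^k$ the class in Lemma \ref{whitehead} is
$$T_k=\sum_{i<j}t_{ij}.$$

\begin{prop}\label{layer}
Let $n\geq3$, and let $\xi\in\pi_0F_n$ have image $x\in\pi_0AM_n$. If $G(x)$ has finite
order, then $[T_n,\xi]\in\partial\,\nn^n_{n-1}$.
\begin{proof}
First we check that $AM_n\to AM_{n-1}$ is a principal fibration. Take a functorial
Reedy fibrant replacement $Z^\bullet$ of $Y^\bullet$ with $Z^0$ a point. Let $M$ be the
matching space of $Z^n$, and $N$ the fibre of $Z^n\to M$. Since $Z^0$ is a point, the
map $\mathrm{Tot}_n\to\mathrm{Tot}_{n-1}$ is pulled back from the fibration of spaces
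of based maps
$$\Map_*(\Delta^n,Z^n)\to
\Map_*(\partial\Delta^n,Z^n)\times_{\Map_*(\partial\Delta^n,M)}\Map_*(\Delta^n,M).$$
The total space is contractible and the base is equivalent to $\Omega^{n-1}N$. Thus
$AM_n$ is the homotopy fibre of a map $AM_{n-1}\to\Omega^{n-1}N$, and
$F_n\simeq\Omega^nN$. The construction is natural, so it is $SO_2$-equivariant.

The action of $\xi^{-1}\in\Omega^nN$ on this homotopy fibre is a self-equivalence of
$AM_n$. It carries the orbit of $\xi$ to the loop $\pm D\xi\in\pi_1F_n$ at the base
point. So if $G(x)$ has finite order, $D\xi$ lies in the kernel of
$\pi_1F_n\otimes\Rat\to\pi_1AM_n\otimes\Rat$. By Theorem \ref{known}(3) this kernel is
$\partial\,\nn^n_{n-1}$. The operation $D$ commutes with the equivariant maps
$N\to Z^n$ and $X^n\to Y^n\to Z^n$, so it can be computed in $X^n$. Lemma
\ref{whitehead} completes the proof.
\end{proof}
\end{prop}

\section{Graph complexes}\label{graphs}

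Let $\Gr$ be Kontsevich's graph operad in dimension $3$ \cite{KontOp}, with rational
coefficients. The space $\Gr(k)$ is spanned by graphs with $k$ numbered \emph{external}
vertices and any number of \emph{internal} vertices. Internal vertices have valence at
least three, every component contains an external vertex, and multiple edges are
allowed. A graph is oriented by ordering its internal vertices and directing its edges.
A transposition of internal vertices, or the reversal of an edge, changes the sign.

A \emph{leg} is a half-edge at an external vertex. A graph with $E$ edges and $V$
internal vertices has \emph{weight} $E-V$ and degree
\begin{equation}\label{degree}
2E-3V=\#\{\text{legs}\}+\sum_{v\text{ internal}}(\mathrm{val}(v)-3).
\end{equation}
The differential $\delta$ splits a vertex in all ways by inserting an edge and a new
internal vertex. It preserves weight and lowers degree by one. The composition
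$x\circ_iy$ substitutes $y$ for the $i$-th external vertex of $x$ and reattaches the
loose edges to the vertices of $y$ in all ways. The edgeless graph $\mu\in\Gr(2)$ is a
multiplication, so it makes $\Gr$ cosimplicial. Write $e_{ij}$ for the graph with one
edge from $i$ to $j$, and put $L=e_{12}\in\Gr(2)$. Write $x\cup y$ for the union of two
graphs along their external vertices.

A graph is \emph{internally connected} if it is connected and non-empty after the
external vertices are deleted, the open edges being kept. These graphs span a
cosimplicial subcomplex $\IC(k)\subset\Gr(k)$.

\begin{thm}\label{icg}\cite{LT,SW,AT}
There is a cosimplicial isomorphism $H_*\IC(k)\cong\pi_*X^k\otimes\Rat$ under which the
part of weight $m$ is $\pi_{m+1}$ and $e_{ij}$ corresponds to $t_{ij}$. If $x$ and $y$
are cycles in $\IC(k)$, then $\delta(x\cup y)\in\IC(k)$ represents their Whitehead
product up to sign.
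\end{thm}

From now on $T_k$ also denotes $\sum_{i<j}e_{ij}$. Let $C$ be the normalized Hochschild
complex of $\Gr$. It is spanned by the graphs with no isolated external vertex. Those
with $k$ external vertices form \emph{column} $k$, their total degree is $2E-3V-k$, and
the differential is $\partial\pm\delta$. It is a differential graded Lie algebra under
the Gerstenhaber bracket, and it is finite-dimensional in each weight. Let
$C'\subset C$ be the subcomplex of internally connected graphs.

Filter $C'$ by columns. In weight $m$, Theorem \ref{icg} says that the first page of the
resulting spectral sequence is the single row $(\nn^m_\bullet,\partial)$. Hence
\begin{equation}\label{row}
H_j(C')\text{ in weight }m\ \cong\ H^{m+1-j}(\nn^m_\bullet,\partial).
\end{equation}
A cycle supported in columns $\geq m+1-j$ corresponds to the class of its component in
column $m+1-j$.

The complex $C$ has a smaller model. Let $\Hair\subset C$ be spanned by the graphs whose
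external vertices are univalent, antisymmetrized over the numbering. These are
\emph{hairy graphs}, and their legs are called \emph{hairs}. On $\Hair$ the map
$\partial$ vanishes and $\delta$ splits only internal vertices. So $\Hair$ is a
subcomplex, and it is graded by the number of hairs. A hairy graph with two hairs at
one vertex is zero. Let $\alpha:C\to\Hair$ be antisymmetrization on graphs with
univalent external vertices, and zero on all other graphs. The next lemma is well known
(see \cite{AT}).

\begin{lem}\label{hkrlemma}
The inclusion $\Hair\to C$ is a quasi-isomorphism, and so is its internally connected
part. Suppose $z\in C$ is a boundary whose terms have at most $h$ legs, and let $z_h$ be
the part with exactly $h$ legs. Then $\alpha(z_h)$ is a boundary in $\Hair$.
\begin{proof}
Filter $C$ by the number of legs. Splitting an external vertex lowers this number, while
$\partial$ and the splitting of internal vertices preserve it. For a fixed graph with
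$h$ loose legs, $\partial$ acts on the ordered partitions of the legs. That complex has
homology only in column $h$, where it is the sign representation, detected by
antisymmetrization. Take coinvariants for the automorphisms of the graph. It follows
that $\Hair\to C$ is a quasi-isomorphism on associated graded complexes, with left
inverse $\alpha$. So the $h$-th filtration step has the homology of the hairy graphs
with at most $h$ hairs, and this injects into $H_*C$. Both claims follow.
\end{proof}
\end{lem}

Call a graph \emph{uni-trivalent} if its external vertices are univalent and its
internal vertices are trivalent. Such a graph is killed by both $\partial$ and $\delta$.
For $x$ in column $k$, define
$$R(x)=R_0(x)+(-1)^{k+1}R_1(x).$$
Here $R_0$ adds a new first external vertex with an edge from it to an internal vertex,
and $R_1$ adds a new last external vertex with an edge to it from an internal vertex.
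Both are summed over the internal vertices of $x$.

\begin{lem}\label{bracket}
Let $x$ be a combination of internally connected uni-trivalent graphs of weight at least
two in column $k$. Then $[L,x]$ is homologous in $C$ to
$$\pm\,\delta(T_k\cup x)\pm R(x).$$
Both terms are internally connected and have $k+1$ legs. The first lies in column $k$
and the second in column $k+1$.
\begin{proof}
Since $L$ has even degree, the formula for its bracket has the same signs as the formula
for $\partial=\pm[\mu,\cdot\,]$:
$$\pm[L,x]=L\circ_2x+\sum_{i=1}^k(-1)^i\,x\circ_iL+(-1)^{k+1}L\circ_1x .$$
Put $B_0=\sum_{j>1}e_{1j}$, $B_{k+1}=\sum_{j\leq k}e_{j,k+1}$, and $B_i=e_{i,i+1}$ for
$1\leq i\leq k$. Then
$$L\circ_2x=B_0\cup d^0x+R_0(x),\qquad x\circ_iL=B_i\cup d^ix,\qquad
L\circ_1x=B_{k+1}\cup d^{k+1}x+R_1(x).$$
The cofaces respect $\cup$, and $d^iT_k=T_{k+1}-B_i$ for $0\leq i\leq k+1$. As
$\partial x=0$,
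$$\partial(T_k\cup x)=-\sum_{i=0}^{k+1}(-1)^iB_i\cup d^ix .$$
So $\pm[L,x]=R(x)-\partial(T_k\cup x)$, and $\partial(T_k\cup x)$ is homologous to
$\pm\delta(T_k\cup x)$. The only vertices of $e_{ij}\cup x$ that can be split are the
bivalent external vertices $i$ and $j$. Either splitting joins the new edge to $x$ and
leaves $k+1$ legs.
\end{proof}
\end{lem}

\begin{prop}\label{translate}
Let $n\geq3$ and $\xi\in\nn^{n-1}_n$. Let $x\in C'$ represent the class in $H_0(C')$
corresponding to $\xi$ under \eqref{row}. If $[T_n,\xi]\in\partial\,\nn^n_{n-1}$, then
$[L,x]$ is a boundary in $C$.
\begin{proof}
The class of $[L,x]$ depends only on the class of $x$. Choose $x$ to be a
$\delta$-cycle of degree $n$ in column $n$ that represents $\xi$. Its graphs have at
least $n$ legs, so by \eqref{degree} they are uni-trivalent. By Lemma \ref{bracket},
$[L,x]$ is homologous to a cycle of $C'$ of weight $n$ and total degree one, supported
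in columns $n$ and $n+1$. By Theorem \ref{icg} its component in column $n$ represents
$\pm[T_n,\xi]$. So it is a boundary, by \eqref{row}.
\end{proof}
\end{prop}

\section{Injectivity of the bracket with a chord}\label{inject}

By Lemma \ref{hkrlemma} and \eqref{degree}, a class of weight $m$ in $H_0(C')$ is
represented by a sum
$$\Gamma=\sum_{h\geq1}\Gamma_h ,$$
where $\Gamma_h$ is a combination of connected uni-trivalent hairy graphs with $h$ hairs
and $V=2m-h$ internal vertices. Assume $m\geq2$. A non-zero graph then has its hairs at
distinct vertices, so $h\leq m$. Equality holds only for the \emph{wheel}, a circle with
$m$ hairs attached, and the wheel is zero when $m$ is odd.

Let $a:\Hair\to\Hair$ add a hair at an internal vertex, summed over all such vertices.

\begin{lem}\label{removal}
If $a(\Gamma_h)$ is a boundary in $\Hair$ and $h\neq m$, then $\Gamma_h$ is a boundary.
\begin{proof}
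Define $\Phi$ on a hairy graph by summing over the hairs attached to internal vertices.
The hair at $v$ contributes $\mathrm{val}(v)-3$ times the graph with that hair removed.
To fix signs, number the hair first and direct it towards $v$ before removing it.

The map $\Phi$ commutes with $\delta$ up to sign. Indeed, splitting a vertex other than
$v$ commutes with the removal. Suppose $v$ has $r$ half-edges besides the hair, so that
the coefficient is $r-2$. Divide them into groups of sizes $r_1,r_2\geq2$. In $\delta$ of
the original graph the hair may go with either group. Removing it gives the same
oriented graph in both cases, with total coefficient $(r_1-1)+(r_2-1)=r-2$. The
remaining splittings of $v$ put the hair on a trivalent vertex, where the coefficient is
zero.

In $a(\Gamma_h)$ the new hair must go to one of the $V-h$ vertices that have no hair. It
is then the only hair with non-zero coefficient. So $\Phi a(\Gamma_h)$ is a non-zero
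constant multiple of $(V-h)\Gamma_h=2(m-h)\Gamma_h$.
\end{proof}
\end{lem}

\begin{prop}\label{topterm}
Suppose $[L,\Gamma]$ is a boundary in $C$ and the class of $\Gamma$ is non-zero. Then
$m$ is even and $\Gamma_m$ is a non-zero multiple of the wheel.
\begin{proof}
Discard those $\Gamma_h$ that are boundaries, and let $h$ be the largest remaining
index. By Lemma \ref{bracket}, $[L,\Gamma]$ is homologous to an element with at most
$h+1$ legs. Its part with $h+1$ legs is $\pm\delta(T_h\cup\Gamma_h)\pm R(\Gamma_h)$.
The map $\alpha$ kills the first term, which has only $h$ external vertices.

The two halves of $R(\Gamma_h)$ have the same antisymmetrization. Moving the new vertex
from last to first contributes $(-1)^h$ and reversing its edge contributes $-1$, and
these cancel the sign $(-1)^{h+1}$. So $\alpha R(\Gamma_h)$ is a non-zero multiple of
$a(\Gamma_h)$. By Lemma \ref{hkrlemma}, $a(\Gamma_h)$ is a boundary. By Lemma
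\ref{removal}, $h=m$.
\end{proof}
\end{prop}

To exclude the wheel we use Kontsevich's generalization of the Duflo isomorphism
\cite{KontDQ}, in the following form. Let $\mathcal M$ be a finite-dimensional graded
vector space, regarded as a graded manifold, with a vector field $Q$ of degree one and
square zero. Its Atiyah cocycle $\mathrm{At}$ is the exterior derivative of the Jacobian
matrix of $Q$. Its Todd cocycle is
$\Td=\mathrm{Ber}\big(\mathrm{At}/(1-e^{-\mathrm{At}})\big)$. This differential form
acts on polyvector fields by contraction. Let $\hkr$ denote the antisymmetrization map
from polyvector fields to polydifferential Hochschild cochains.

\begin{thm}\label{duflo}\cite{LSX}
The composite $\hkr\circ\Td^{1/2}$ induces an isomorphism of Gerstenhaber algebras, from
the $Q$-cohomology of polyvector fields on $\mathcal M$ to the polydifferential
Hochschild cohomology of $(C^\infty(\mathcal M),Q)$.
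\end{thm}

\begin{thm}\label{injthm}
For $m\geq2$, the bracket with $L$ maps the part of $H_0(C')$ of weight $m$ injectively
into $H_1(C)$.
\begin{proof}
Suppose $\Gamma$ represents a non-zero class and $[L,\Gamma]$ is a boundary. By
Proposition \ref{topterm}, $m$ is even and $\Gamma_m$ is a non-zero multiple of the
wheel. We derive a contradiction in four steps. Degrees are cohomological in this proof.

\emph{The algebra.} Let $\mathcal M$ have coordinates $s$ of degree $0$,
$\zeta^1,\zeta^2,\zeta^3$ of degree $1$, and $p$ of degree $2$. Give it the Poisson
bracket of degree $-2$ with $\{\zeta^i,\zeta^j\}=\delta^{ij}$ and $\{p,s\}=1$, and let
$\pi$ be the corresponding constant bivector. The function
$$\Theta=s\,\zeta^1\zeta^2\zeta^3$$
satisfies $\{\Theta,\Theta\}=0$. Put $Q=\{\Theta,\cdot\,\}$. On the $\zeta^i$ this is
the Chevalley--Eilenberg differential of $\mathfrak{so}_3$ with its bracket multiplied
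by $s$. Also $Qs=0$ and $Qp=\pm\zeta^1\zeta^2\zeta^3$.

The operad $\Gr$ acts on $(C^\infty(\mathcal M),Q)$ in the usual way
\cite{KontOp,WillwacherGRT}: place $\Theta$ at each internal vertex and $\pi$ on each
edge. The graph $\mu$ acts by multiplication. So we obtain a map of differential graded
Lie algebras from $C$ to the polydifferential Hochschild complex. After normalizing,
it sends $L$ to $\hkr(\pi)$, and it sends $\Gamma$ to $\hkr(F')$ for a polyvector field
$F'$.

Polyvector fields are generated over the functions by
$$x^i=\partial/\partial\zeta^i,\qquad\sigma=\partial/\partial p,\qquad
\tau=\partial/\partial s,$$
of degrees $0$, $-1$ and $1$. The only generator of negative degree is $\sigma$, and
$\sigma^2=0$. Hence
\begin{equation}\label{nocob}
\text{there is no non-zero polyvector field of degree }-2.
\end{equation}
The Schouten bracket $d_\pi=[\pi,\cdot\,]$ is a derivation of square zero, with
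$d_\pi s=\pm\sigma$ and $d_\pi\zeta^i=\pm x^i$. Put
$$y^i=d_\pi(s\zeta^i)=\pm sx^i\pm\sigma\zeta^i .$$
Then $d_\pi y^i=0$, and $s,y^1,y^2,y^3$ are algebraically independent. If $u$ is a
polynomial, then
\begin{equation}\label{dpi}
d_\pi\big(s^ju(y)\big)=\pm j\,s^{j-1}\sigma\,u(\pm sx).
\end{equation}

\emph{The image of $\Gamma$.} The function $\Theta$ does not involve $p$. So an edge
between two internal vertices differentiates both of them in $\zeta$. A trivalent vertex
without a hair therefore contributes $s\,\epsilon_{ijk}$. A vertex with a hair
contributes $d_\pi$ of a second $\zeta$-derivative of $\Theta$, which is
$\epsilon_{ijk}y^k$ up to sign. There are $2m-2h$ vertices of the first kind in
$\Gamma_h$. Thus
\begin{equation}\label{Fprime}
F'=\sum_{h=1}^m s^{2m-2h}u_h(y),
\end{equation}
where $u_h$ is homogeneous of degree $h$. The wheel contributes a non-zero multiple of
$\mathrm{tr}(\mathrm{ad}\,y)^m$. So $u_m=c\,|y|^m$ with $c\neq0$. Note that
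\eqref{Fprime} has no term with $h=0$.

\emph{The Todd cocycle.} Since $Qs=0$ and no coefficient of $Q$ involves $p$, the
Jacobian matrix of $Q$ is block triangular. Its only non-zero diagonal block is
$\pm\mathrm{ad}(s\zeta)$, acting on the odd coordinates. Put $\eta^i=d(s\zeta^i)$, where
$d$ is the exterior derivative. Then
$$\Td^{1/2}=\det\left(\frac{\sinh(\mathrm{ad}\,\eta/2)}{\mathrm{ad}\,\eta/2}\right)^{1/2}
=\frac{\sin(|\eta|/2)}{|\eta|/2}.$$
Contraction with $\eta^i$ is $\pm s\,\partial/\partial x^i\pm\zeta^i\,\partial/\partial\tau$.
On polynomials in $s$ and $y$ it acts as $\pm s^2\,\partial/\partial y^i$. So on such
polynomials
\begin{equation}\label{todd}
\Td^{1/2}=\sum_{j\geq0}c_j\,s^{4j}\Delta_y^j ,\qquad c_0=1,\quad c_j\neq0\text{ for all }j,
\end{equation}
where $\Delta_y$ is the Laplacian. The same formula for the contraction gives
$\Td^{-1/2}\pi=\pi+bs^2$ for some constant $b$.

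\emph{The contradiction.} Put $F=\Td^{-1/2}F'$. By \eqref{Fprime} and \eqref{todd},
$$F=\sum_{h=0}^ms^{2m-2h}\tilde u_h(y),$$
with $\tilde u_h$ homogeneous of degree $h$ and $\tilde u_m=u_m$. The isomorphism of
Theorem \ref{duflo} takes $\pi+bs^2$ and $F$ to the images of $L$ and $\Gamma$. Since
$[L,\Gamma]$ is a boundary, $[\pi+bs^2,F]$ is a $Q$-coboundary. It has degree $-1$, so it
is zero by \eqref{nocob}. Also $[s^2,F]=0$, because $F$ does not involve $\tau$. Hence
$d_\pi F=0$.

By \eqref{dpi} this forces $\tilde u_h=0$ for $h<m$. So $F=c\,|y|^m$. In three variables
$\Delta_y^{m/2}|y|^m=(m+1)!$. By \eqref{todd}, $F'=\Td^{1/2}F$ then contains the non-zero
term $c\,c_{m/2}\,(m+1)!\,s^{2m}$, of degree zero in $y$. This contradicts
\eqref{Fprime}.
\end{proof}
\end{thm}

\section{Finite type cocycles}\label{cocycles}

\begin{thm}\label{mainthm}
The homomorphism $G\otimes\Rat:\pi_0AM_n\otimes\Rat\to\pi_1AM_n\otimes\Rat$ is
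injective. Gramain's loop of $f$ has infinite order in $\pi_1AM_n$ if and only if a
rational Vassiliev invariant of order less than $n$ distinguishes $f$ from the unknot.
\begin{proof}
Suppose $x\in\pi_0AM_n$ has infinite order and $G(x)$ has finite order. Write $x_k$ for
the image of $x$ in $\pi_0AM_k$. The projections are equivariant, so each $G(x_k)$ has
finite order. Let $k$ be least such that $x_k$ has infinite order. Since $\Add_1=0$,
Theorem \ref{known}(2) gives $k\geq3$. After replacing $x$ by a multiple we have
$x_{k-1}=0$. So $x_k$ is the image of some $\xi\in\pi_0F_k$.

By Proposition \ref{layer}, $[T_k,\xi]\in\partial\,\nn^k_{k-1}$. By Proposition
\ref{translate} and Theorem \ref{injthm}, the class in $H_0(C')$ corresponding to $\xi$
is zero. By \eqref{row} this says that $\xi\in\partial\,\nn^{k-1}_{k-1}$ rationally. A
non-zero multiple of $\xi$ therefore comes from $\pi_1AM_{k-1}$, and so $x_k$ has finite
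order. This contradiction proves the first statement.

By Theorem \ref{known}(2), $ev_n(f)$ has infinite order exactly when some
$v\in\Add_{n-1}$ is non-zero on $f$. The invariants of order less than $n$ are
polynomials in $\Add_{n-1}$, so the second statement follows.
\end{proof}
\end{thm}

\begin{defn}
Choose a basis of $\Add$ that contains a basis of each $\Add_m$. Let $v$ be a basis
element of order $m$, regarded as a homomorphism $\pi_0AM_{m+1}\to\Rat$. By Theorem
\ref{mainthm} there is a homomorphism $\lambda:\pi_1AM_{m+1}\to\Rat$ with
$\lambda\circ G=v$. Translating $\lambda$ to every component gives a class in
$H^1(AM_{m+1};\Rat)$. Let $\theta_v\in H^1(\K;\Rat)$ be its pullback, and extend
$v\mapsto\theta_v$ linearly to $\Add$.
\end{defn}

By construction $\langle\theta_v,g_*(f)\rangle=v(f)$. Since $ev_n$ is an $H$-map, the
value of $\theta_v$ on a pointwise connect-sum of loops is the sum of its values on the
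summands.

\begin{thm}\label{derham}
The algebra map $S(\Add)\otimes\Lambda(\Add)\to H^*(\K;\Rat)$, which sends $v\otimes1$ to
$v$ and $1\otimes v$ to $\theta_v$, is injective, and its image consists of finite type
classes. If $u$ is a rational Vassiliev invariant of order at most $m$ that vanishes on
the unknot, then there is a class $\theta$ pulled back from $H^1(AM_{m+1};\Rat)$ with
$\langle\theta,g_*(f)\rangle=u(f)$ for all $f$.
\begin{proof}
An element $\omega$ of $S(\Add)\otimes\Lambda^k(\Add)$ involves only $\Add_{n-1}$ for
some $n$. Its image is then pulled back from $AM_n$. We may regard $\omega$ as a
polynomial $k$-form on the finite-dimensional vector space $W=\pi_0AM_n\otimes\Rat$.
Given knots $f_0,\dots,f_k$ with classes $x_0,\dots,x_k\in W$, consider the torus
$$(SO_2)^k\to\K,\qquad(A_1,\dots,A_k)\mapsto f_0\#A_1f_1\#\cdots\#A_kf_k .$$
On this torus a function $v\in\Add_{n-1}$ has the constant value $v(x_0+\dots+x_k)$, and
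$\theta_v$ has period $v(x_i)$ on the $i$-th circle. So the image of $\omega$ evaluates
on the fundamental class to
$$\omega_{x_0+\dots+x_k}(x_1,\dots,x_k).$$
By Theorem \ref{known}(2), the $x_i$ range independently over a lattice of full rank in
$W$. If all these values vanish, then $\omega=0$.

For the last statement write $u=\sum_{j\geq1}u_j$, where $u_j$ is a homogeneous
polynomial of degree $j$ in $\Add_m$. Let $\theta$ be the image of the $1$-form
$\sum_jdu_j/j$. By Euler's identity its period on $g_*(f)$ is $u(f)$.
\end{proof}
\end{thm}

For a knot $f$ and a prime summand $P$ of $f$, let $\gamma_P\in H_1(\K_f;\Rat)$ be the
class of the loop that rotates one copy of $P$. By \cite{Budney}, $\K_f$ is homotopy
equivalent to a bundle over a configuration space, with fibre the product of the
components of the prime summands. On each such component there is a cohomology class
that is non-zero on Gramain's loop. Summing these classes over the summands of one knot
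type shows that the $\gamma_P$, for distinct knot types $P$, are linearly independent.

\begin{cor}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item Rational Vassiliev invariants distinguish all long knots.
\item For every $f$, every non-zero linear combination of the classes
$\gamma_P\in H_1(\K_f;\Rat)$ pairs non-trivially with some finite type class.
\end{enumerate}
\begin{proof}
By Schubert's theorem, knots form a free commutative monoid on the prime knots. So (1)
says that the prime knots are linearly independent as functionals on $\Add$. After
translation, $\sum a_P\gamma_P$ maps to $G\big(\sum a_P\,ev_n(P)\big)$ in
$\pi_1AM_n\otimes\Rat$. By Theorem \ref{mainthm}, this vanishes for all $n$ exactly when
$\sum a_PP$ vanishes on $\Add$. Any finite set of primes occurs as the set of summands
of some $f$, so the two statements are equivalent.
\end{proof}
\end{cor}

{\bf Some examples:}
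\begin{itemize}
\item Gramain's loop of $f$ has infinite order in $\pi_1AM_3$ precisely when
$v_2(f)\neq0$. This settles, over $\Rat$, the suggestion about $AM_3$ made in
\cite{Budney}.
\item Suppose the Alexander, Jones or HOMFLY polynomial of $f$, or any coloured Jones
polynomial, differs from that of the unknot. Then a finite type class detects $g_*(f)$,
because the Taylor coefficients of these polynomials are Vassiliev invariants
\cite{BarNatan}. This covers all non-trivial fibred knots and alternating knots.
\item No single stage detects all Gramain loops, since for each $n$ there are non-trivial
knots that no invariant of order less than $n$ distinguishes from the unknot.
\item The spaces of Vassiliev invariants of orders $2$, $3$ and $4$, modulo lower order,
have dimensions $1$, $1$ and $3$. These agree with the numbers of $1$-cocycles of orders
$3$, $4$ and $5$ in items (3) and (4) of the introduction.
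\end{itemize}

\section{Questions}\label{questions}

If $f$ is hyperbolic, then $\K_f\simeq S^1\times S^1$ \cite{Hatcher}, and
$H_1(\K_f;\Rat)$ is spanned by Gramain's loop and the Fox--Hatcher loop. For a torus
knot these two loops are proportional. Can they be proportional in the tower for any
knot whose rational Vassiliev invariants differ from those of all torus knots and of the
unknot? If not, Vassiliev's conjecture would imply that finite type classes give all the
rational cohomology of every hyperbolic component. The argument of this paper uses only
the lowest non-zero term of a knot in the tower, and this question seems to need all of
the terms.

For satellite knots, the remaining generators of $H_1(\K_f;\Rat)$ come from the
companions of $f$ and from passing one summand through another \cite{Budney}. What are
the periods of the classes $\theta_v$ on these loops? The case of a companion with
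winding number zero looks the hardest.

The constant $2(m-h)$ in Lemma \ref{removal} is not a unit in $\mathbb Z$, and the Duflo
series has denominators, so the proof gives no information about torsion. Is
$G:\pi_0AM_n\to\pi_1AM_n$ injective over the integers? Does the tower detect the
$2$-torsion in $H_1\K_f$ that occurs when $f$ is a Whitehead double of the trefoil?

\end{document}
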